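\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,enumerate}

\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\ft}{\Delta_n^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\dic}[1]{\mathrm{Dic}_{#1}}
\newcommand{\quat}[1][8]{\mathcal{Q}_{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\widetilde}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sI}{\mathsf{I}}
\renewcommand{\arraystretch}{1.3}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

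\begin{document}

\title{The finite and virtually cyclic subgroups of the braid groups of the real projective plane, for any number of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gon\c{c}alves and Guaschi recently described the lattice of conjugacy classes of finite subgroups of the braid group $B_n(\rp)$ for $n=3,4,5$. We determine this lattice for every $n\geq 3$. We find all of its maximal elements, and we decide which finite groups have both a maximal and a non-maximal embedding. For every class, we give a formula for a representative in Van Buskirk's generators, and we compute its centraliser and the automorphisms induced by its normaliser. As an application, we classify the infinite virtually cyclic subgroups of $B_n(\rp)$ up to isomorphism for all $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The sphere and the real projective plane $\rp$ are the only closed surfaces whose braid groups have torsion. This paper concerns the way in which the finite subgroups of the $n$-string braid group of $\rp$ fit together. This group is finite if $n\leq 2$, so we assume throughout that $n\geq 3$, and we write $B=B_n(\rp)$. We use Van Buskirk's generators $\sigma_1,\ldots,\sigma_{n-1},\rho_1,\ldots,\rho_n$~\cite{vB}, and the elements:
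\[
a=\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}\rho_1 \quad\text{and}\quad \ft=(\sigma_1\cdots\sigma_{n-1})^n.
\]
The full twist $\ft$ generates the centre of $B$, and is its only involution~\cite{GG1}.

Up to conjugacy, the finite subgroups of $\SO(3)$ are the cyclic groups $C_m$ of order $m$, the dihedral groups $D_m$ of order $2m$, and the tetrahedral, octahedral and icosahedral groups $T$, $O$ and $I$. We write $G^*$ for the preimage of $G\subset\SO(3)$ in the group $\Sph$ of unit quaternions. Thus $C_m^*\cong\Z_{2m}$, and $D_m^*$ is the dicyclic group $\dic{4m}$ of order $4m$, also written $\quat[4m]$ if $m$ is a power of $2$.

\begin{defn}[\cite{GG5}]
An embedding of a finite group in $B$ is \emph{maximal} if its image lies in no larger finite subgroup. A finite subgroup is \emph{abstractly maximal} if all of its embeddings in $B$ are maximal.
\end{defn}

By~\cite[Theorem~5]{GG3}, the abstractly maximal subgroups of $B$ are $\dic{8n}$, $\dic{8(n-1)}$ if $n\geq 4$, $O^*$ if $n\equiv 0,1 \pmod 3$, and $I^*$ if $n\equiv 0,1,6,10\pmod{15}$. Bujalance, Cirre and Gamboa~\cite{BCG} parametrised the conjugacy classes of finite subgroups of the mapping class group $B/\ang{\ft}$ by marked signatures. They also found the groups that occur as the full automorphism group of a projective plane with holes, a weaker property than maximality.

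In~\cite{GG5}, Gon\c{c}alves and Guaschi determined the inclusions between the conjugacy classes, with explicit representatives, for $n=3,4,5$. For every $n\geq 5$ they found a maximal finite subgroup that is not abstractly maximal. This cannot happen for the sphere, whose mapping class groups were treated by Stukow~\cite{St}. They raised the question of which groups have both maximal and non-maximal embeddings, and left open the lattice and the construction of representatives for $n\geq 6$. We solve these problems for all $n$.

A subgroup $L$ of odd order is cyclic, and is the only subgroup of index $2$ of $L\times\ang{\ft}$. These two groups have the same centraliser and normaliser, and lie in the same subgroups of even order. So it suffices to consider subgroups of even order, which we label as follows.

\begin{defn}
A \emph{symbol} is an expression in the first column of Table~\ref{tab:symbols}, where $p,p_i\geq 0$ are integers and $\ep_i\in\{0,1\}$, for which the last column equals $n$ for some integer $r\geq 0$. The symbol determines $r$, and in the first row it also determines $\ep_0$. The symbol $\sC_1$ stands for $\ang{\ft}$. If $m$ is even, we may \emph{relabel} a symbol $\sD_m$ by exchanging the pairs $(p_1,\ep_1)$ and $(p_2,\ep_2)$, and if $m=2$, by any permutation of the three pairs $(p_i,\ep_i)$. Other symbols have only the trivial relabelling.
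\end{defn}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|}\hline
symbol & group & value of $n$\\ \hline\hline
$\sC_m$, $m\geq 3$ odd & $\Z_{2m}$ & $mr+\ep_0$\\ \hline
$\sC_m(p;\ep_0)$, $m$ even & $\Z_{2m}$ & $mr+\frac m2 p+\ep_0$\\ \hline
$\sD_m(p;\ep_0,\ep_1)$, $m\geq 3$ odd & $\dic{4m}$ & $2mr+mp+\ep_0+m\ep_1$\\ \hline
$\sT(p;\ep_0,\ep_1)$ & $T^*$ & $12r+6p+3\ep_0+4\ep_1$\\ \hline
$\sD_m(p_0,p_1,p_2;\ep_0,\ep_1,\ep_2)$, $m$ even & $\dic{4m}$ & $2mr+m|p|+\ep_0+\frac m2(\ep_1+\ep_2)$\\ \hline
$\sO(p_0,p_1,p_2;\ep_0,\ep_1,\ep_2)$ & $O^*$ & $24r+12|p|+3\ep_0+4\ep_1+6\ep_2$\\ \hline
$\sI(p_0,p_1,p_2;\ep_0,\ep_1,\ep_2)$ & $I^*$ & $60r+30|p|+6\ep_0+10\ep_1+15\ep_2$\\ \hline
\end{tabular}
\caption{The symbols. Here $|p|=p_0+p_1+p_2$.}\label{tab:symbols}
\end{table}

In Section~\ref{sec:lattice} we determine the lattice. Part~(a) below is the classification of~\cite{BCG} in different notation. We include its proof because we need the explicit form of the bijection.

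\begin{thm}\label{th:lattice}
Let $n\geq 3$.
\begin{enumerate}[(a)]
\item The conjugacy classes of finite subgroups of $B$ of even order correspond bijectively to the symbols up to relabelling.
\item Let $H$ be such a subgroup. The symbols of the maximal elements among the proper subgroups of $H$ of even order are exactly those obtained by applying Table~\ref{tab:lattice} to the relabellings of the symbol of $H$.
\end{enumerate}
Thus one class is contained in another if and only if it is obtained from it by a sequence of such steps.
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}\hline
symbol of $H$ & symbols of the subgroups\\ \hline\hline
$\sC_m$, $m$ odd & $\sC_{m/q}$\\ \hline
$\sC_m$, $m$ even & $\sC_{m/q}(qp;\ep_0)$,\quad $\sC_{m/2}(2p;\ep_0)$\\ \hline
$\sD_m$, $m$ odd & $\sC_m$,\quad $\sD_{m/q}(p;\ep_0,\ep_1)$\\ \hline
$\sD_m$, $m$ even & $\sC_m(2p_0+\ep_1+\ep_2;\ep_0)$\\
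 & $\sD_{m/q}(qp_0+\frac{q-1}{2}(\ep_1+\ep_2),p_1,p_2;\ep_0,\ep_1,\ep_2)$\\
 & $\sD_{m/2}(2p_0+\ep_2,p_2,p_2;\ep_0,\ep_1,\ep_1)$ if $m/2$ is even\\
 & $\sD_{m/2}(2p_1+\ep_2;\ep_0,\ep_1)$ if $m/2$ is odd\\ \hline
$\sT$ & $\sC_3$,\quad $\sD_2(p,p,p;\ep_0,\ep_0,\ep_0)$\\ \hline
$\sO$ & $\sT(2p_1+\ep_2;\ep_0,\ep_1)$,\quad $\sD_3(2p_0+2p_2+\ep_0+\ep_1+\ep_2;\ep_1,\ep_2)$\\
 & $\sD_4(p_1,\,p_0+p_2+\ep_1,\,2p_1+\ep_2;\ep_0,\ep_0,\ep_2)$\\ \hline
$\sI$ & $\sT(s;\ep_2,\ep_1)$,\quad $\sD_5(2s+2\ep_2-\ep_0;\ep_0,\ep_2)$,\quad $\sD_3(2s+2\ep_2-\ep_1;\ep_1,\ep_2)$\\ \hline
\end{tabular}
\caption{The edges of the lattice. The parameters of $H$ are named as in Table~\ref{tab:symbols}, $q$ runs over the odd primes dividing $m$, and $s=|p|+\ep_0+\ep_1$. The parameters of $\sC_j$ are dropped if $j$ is odd, and $\sD_1(p;\ep_0,\ep_1)$ means $\sC_2(p+\ep_0;\ep_1)$.}\label{tab:lattice}
\end{table}

In the same section we identify the maximal classes and answer the question of~\cite{GG5}.

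\begin{thm}\label{th:max}
Let $n\geq 3$. A finite subgroup of $B$ is maximal if and only if its symbol is of type $\sO$ or $\sI$, or is of type $\sD_m$ with $m$ even and has no relabelling that satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $(p_1,\ep_1)=(p_2,\ep_2)$;
\item some odd prime $q$ divides both $2p_0+\ep_1+\ep_2$ and $2r+p_1+p_2$, and $2r\geq(q-1)(p_1+p_2)$;
\item $m=4$, $\ep_1=\ep_0$, $p_2=2p_0+\ep_2$, and $r-p_1+\delta$ is a non-negative multiple of $3$ for some $\delta\in\{0,1\}$ with $\delta\leq p_1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:max}
Let $n\geq 5$. Up to isomorphism, the maximal finite subgroups of $B$ are the groups $\dic{8d}$, where $d\geq 1$ divides $n$ or $n-1$, together with $O^*$ if $n\equiv 0,1\pmod 3$ and $I^*$ if $n\equiv 0,1,6,10\pmod{15}$. A group has both a maximal and a non-maximal embedding in $B$ if and only if it is isomorphic to $\dic{8d}$ for a proper divisor $d\geq 1$ of $n$ or of $n-1$.
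\end{cor}

In particular, $\quat$ has a maximal embedding for every $n\geq 5$. In Section~\ref{sec:words} we construct representatives. For a permutation $w$, let $\sigma_w$ be the corresponding positive permutation braid, in which any two strings cross at most once.

\begin{thm}\label{th:words}
Let $n\geq 3$. Every conjugacy class of finite subgroups of $B$ has a representative all of whose elements are of the form $a^i\sigma_w a^j$, with $i$, $j$ and $w$ given by Proposition~\ref{prop:euler}. For example, in $B_6(\rp)$ we have:
\[
\ang{\sigma_3\sigma_2\sigma_5\sigma_3\sigma_1\sigma_4,\ \sigma_3\sigma_2a^2}\cong I^*.
\]
\end{thm}

Section~\ref{sec:central} deals with the centraliser $Z_B(H)$ and the normaliser $N_B(H)$. In~\cite{GG5}, the centralisers of the torsion elements were computed for $n=3$, for $n=4$ with two exceptions, and for certain special elements for all $n$. Upper bounds for the virtual cohomological dimension of $N_B(H)/H$ appear in~\cite{CJLS}. Let $B_r$, $A_r$ and $M_r$ denote the $r$-string braid groups of the disc, the annulus and the M\"obius band, all trivial if $r=0$. In $A_r$ and $M_r$, let $\tau$ be the central element obtained by rotating the surface so that its boundary makes one full turn.

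\begin{thm}\label{th:central}
Let $n\geq 3$, and let $H\neq\ang{\ft}$ be a finite subgroup of $B$ of even order. According to the symbol of $H$, the group $Z_B(H)$ is isomorphic to:
\begin{enumerate}[(a)]
\item $\Z_2\times B_r$ for $\sO$, $\sI$, and $\sD_m$ with $m$ even;
\item $\Z_2\times A_r$ for $\sT$, and $\sD_m$ with $m$ odd;
\item $(A_r\times\ang{\eta})/\ang{(\tau\eta^p)^{2m}}$ for $\sC_m(p;\ep_0)$, where $\eta$ has infinite order if $p>0$ and is trivial if $p=0$;
\item $M_r/\ang{\tau^{2m}}$ for $\sC_m$ with $m$ odd.
\end{enumerate}
The group $N_B(H)/HZ_B(H)$ is trivial for $\sO$ and $\sI$, is the group of relabellings that fix the symbol for $\sD_m$ with $m$ even, and has order $2$ otherwise.
\end{thm}

In Section~\ref{sec:vc} we deduce the classification of the infinite virtually cyclic subgroups. It was known for the pure braid groups of $\rp$~\cite{GG2} and for $B_3(\rp)$~\cite[Proposition~11]{GJ}. The case of the sphere, where the same abstract families arise, is the subject of~\cite{GG4}.

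We use the following notation. In $\Z_j\rtimes\Z$ the action is by inversion. In $\dic{4m}\rtimes\Z$, $T^*\rtimes\Z$ and $\quat\rtimes_3\Z$, it is conjugation by an element of $\dic{8m}\setminus\dic{4m}$, of $O^*\setminus T^*$ and of $T^*\setminus\quat$ respectively. An amalgam written $K\ast_HK$ is the double of $K$ along $H$, and $\Lambda$ is the amalgam of two distinct Sylow $2$-subgroups of $O^*$ along their intersection $\quat$. For $d\geq 1$, set $k_d=\floor{n/d}$ if $n\equiv 0,1\pmod d$, and $k_d=0$ otherwise.

\begin{thm}\label{th:vc}
Let $n\geq 3$. An infinite virtually cyclic group embeds in $B$ if and only if it is isomorphic to a group in Table~\ref{tab:vc} for which the stated condition holds.
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}\hline
groups & condition\\ \hline\hline
$\Z$,\quad $\Z_2\times\Z$,\quad $\Z_4\ast_{\Z_2}\Z_4$ & none\\ \hline
$\Z_{4j}\ast_{\Z_{2j}}\Z_{4j}$,\quad $\Z_{4j}\ast_{\Z_{2j}}\dic{4j}$ & $k_j\geq 2$\\ \hline
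$\Z_m\times\Z$,\quad $\Z_m\rtimes\Z$,\quad $\Z_{2m}\times\Z$,\quad $\Z_{2m}\rtimes\Z$,\quad $\dic{4m}\times\Z$, & $k_m\geq 2$\\
$\dic{4m}\ast_{\Z_{2m}}\dic{4m}$,\quad $\dic{8m}\ast_{\dic{4m}}\dic{8m}$ & \\ \hline
$\dic{4m}\rtimes\Z$ & $k_m\geq 4$\\ \hline
$\Z_{4d}\times\Z$,\quad $\dic{8d}\ast_{\Z_{4d}}\dic{8d}$ & $k_d\geq 3$\\ \hline
$\Z_{4d}\rtimes\Z$ & $k_d\geq 4$\\ \hline
$\dic{8d}\times\Z$ & $k_d\geq 8$\\ \hline
$\dic{16d}\ast_{\dic{8d}}\dic{16d}$ & $k_{2d}\geq 4$\\ \hline
$\dic{8d}\rtimes\Z$ & $k_{2d}\geq 6$\\ \hline
$\quat\rtimes_3\Z$,\quad $\Lambda$ & $n\geq 8$, $n\neq 9,10,13$\\ \hline
$T^*\times\Z$,\quad $O^*\ast_{T^*}O^*$ & $n\equiv 0,1\bmod 3$, $n\geq 12$, $n\neq 13$\\ \hline
$T^*\rtimes\Z$ & $n\equiv 0,1\bmod 3$, $n\geq 24$, $n\neq 25$\\ \hline
$O^*\times\Z$ & $n\equiv 0,1\bmod 3$, $n\geq 48$, $n\neq 49$\\ \hline
$I^*\times\Z$ & $n\equiv 0,1,6,10\bmod 15$,\\
 & $n\geq 120$, $n\neq 121$\\ \hline
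\end{tabular}
\caption{The infinite virtually cyclic subgroups. Here $j\geq 2$, $d\geq 1$, and $m\geq 3$ is odd.}\label{tab:vc}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $U$ be the space of $n$-element subsets of $\rp$, so that $B=\pi_1(U,X_0)$ for a base configuration $X_0$. Paths are composed from left to right, and $B$ acts on the left on the universal covering $\wt U$. The action of $\Sph$ on $U$ by rotations lifts to an action on $\wt U$ that commutes with that of $B$. The element $-1$ acts as $\ft$, since a rotation through $2\pi$ traces out the full twist. The use of this action to study the mapping class group is classical, see~\cite{MX} and the references therein.

By~\cite{Sc}, $B/\ang{\ft}$ is the mapping class group of $(\rp,X_0)$. So $\wt U/\{\pm1\}$ is the space of pairs $(X,[f])$, where $[f]$ is an isotopy class of homeomorphisms $(\rp,X_0)\to(\rp,X)$. A rotation that fixes such a pair is isotopic to the identity relative to $X$. Lifting the isotopy to the sphere, we see that the rotation fixes all $2n$ points above $X$, so it is trivial. Hence $\Sph$ acts freely on $\wt U$. By uniformisation, $\rp$ has a unique dianalytic structure up to isomorphism, with automorphism group $\SO(3)$. Therefore $\Te=\wt U/\Sph$ is the Teichm\"uller space of $(\rp,X_0)$. We need the following form of the Nielsen realisation theorem of Kerckhoff and Wolpert~\cite{Ke,Wo}.

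\begin{prop}\label{prop:nielsen}
For every finite subgroup $H$ of $B$, the fixed set $\Te^H$ is non-empty and contractible.
\end{prop}

\begin{proof}
Colin and Xicot\'encatl~\cite[Sections~4 and~5]{CX} show that $\Te^H$ is non-empty. They also identify $\Te$ equivariantly with the fixed set of the covering involution in the Teichm\"uller space of the sphere with $2n$ marked points. So $\Te^H$ is the fixed set of a group of isometries of the Teichm\"uller metric on that space. Teichm\"uller geodesics are determined by, and vary continuously with, their endpoints. Thus $\Te^H$ contracts along geodesics to any one of its points.
\end{proof}

Let $\omega\in\wt U$ lie over $X$. For each $f\in\Sph$ with $fX=X$, there is a unique $\theta_\omega(f)\in B$ such that $\theta_\omega(f)f\omega=\omega$. The two actions are free and commute, so $\theta_\omega$ is an isomorphism from the stabiliser of $X$ in $\Sph$ onto the stabiliser of $[\omega]\in\Te$ in $B$. We have $\theta_\omega(-1)=\ft$, and:
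\begin{equation}\label{eq:equiv}
\theta_{\beta g\omega}(gfg^{-1})=\beta\,\theta_\omega(f)\,\beta^{-1}\quad\text{for all $\beta\in B$ and $g\in\Sph$.}
\end{equation}

Let $G$ be a non-trivial finite subgroup of $\SO(3)$, and let $N(G)$ be its normaliser in $\SO(3)$. Recall that $N(C_m)\cong\mathrm{O}(2)$, $N(D_m)=D_{2m}$ for $m\geq 3$, $N(D_2)=N(T)=N(O)=O$ and $N(I)=I$. The centraliser $Z$ of $G^*$ in $\Sph$ is a circle if $G$ is cyclic, and is $\{\pm1\}$ otherwise. Let $U^G\subset U$ be the set of $G$-invariant configurations.

\begin{prop}\label{prop:dict}
Let $\omega$ lie over $X\in U^G$, and let $W$ be the component of $U^G$ that contains $X$. Set $\theta=\theta_\omega|_{G^*}$, $H=\theta(G^*)$ and:
\[
\wt W=\{\omega'\in\wt U\mid \theta(f)f\omega'=\omega'\text{ for all }f\in G^*\}.
\]
\begin{enumerate}[(a)]
\item The projection $\wt W\to\Te^H$ is a trivial principal $Z$-bundle. In particular, it is surjective.
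\item The projection $\wt U\to U$ restricts to a covering $\wt W\to W$, and $Z_B(H)$ acts simply transitively on its fibres.
\item Under $\theta$, the automorphisms of $H$ induced by $N_B(H)$ correspond to the automorphisms of $G^*$ induced by those $g\in N(G)^*$ for which $gW=W$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The preimage $\mathcal E$ of $\Te^H$ in $\wt U$ is connected by Proposition~\ref{prop:nielsen}. The map $\mathcal E\to\operatorname{Hom}(H,\Sph)$ given by $\omega'\mapsto\theta_{\omega'}^{-1}|_H$ is continuous, and by~\eqref{eq:equiv} it is equivariant for the action of $\Sph$ by conjugation. As $H$ is finite, $\operatorname{Hom}(H,\Sph)$ consists of finitely many orbits, each of which is compact. So the image of $\mathcal E$ is the orbit of $\theta^{-1}$. The stabiliser of $\theta^{-1}$ is $Z$, and its preimage is $\wt W$. Hence every $\Sph$-orbit in $\mathcal E$ meets the closed submanifold $\wt W$ in exactly one $Z$-orbit. This gives a principal bundle, which is trivial because its base is contractible.

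(b) On the preimage of $U^G$, the map $\omega'\mapsto\theta_{\omega'}|_{G^*}$ is locally constant. So $\wt W$ is a union of components of this preimage, and it covers a union of components of $U^G$. Its image is connected by~(a), because $Z$ either is connected or acts trivially on $U$. The image is therefore $W$. If $\omega'\in\wt W$ and $\beta\in B$, then by~\eqref{eq:equiv}, $\beta\omega'\in\wt W$ if and only if $\beta\in Z_B(H)$.

(c) Let $g\in N(G)^*$ and $\beta\in B$. By~\eqref{eq:equiv}, $\beta g\omega\in\wt W$ if and only if $\theta(gfg^{-1})=\beta\theta(f)\beta^{-1}$ for all $f\in G^*$. If $gW=W$, such an element $\beta$ exists by~(b). Conversely, let $\beta\in N_B(H)$. Then $\beta\omega\in\mathcal E$, so $\beta g\omega\in\wt W$ for some $g\in\Sph$ by~(a). The injection $\theta_{\beta g\omega}$ sends both $G^*$ and $gG^*g^{-1}$ onto $H$, so $g\in N(G)^*$. Since $gX\in W$, we have $gW=W$.
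\end{proof}

\section{Conjugacy classes and the subgroup lattice of $B_n(\rp)$}\label{sec:lattice}

In this section we prove Theorems~\ref{th:lattice} and~\ref{th:max} and Corollary~\ref{cor:max}. We begin with the components of $U^G$.

\subsection{Invariant configurations}\label{sec:strata}

A non-trivial rotation fixes its axis, which is a point of $\rp$. It has no other fixed point unless it is a half-turn, in which case it also fixes the polar line of its axis. We call this line its \emph{mirror}. We divide $\rp/G$ into \emph{strata}. The \emph{vertices} are the images of the axes. The \emph{edges} are the components of the image of the mirrors once the vertices are removed. The remainder $\Sigma$ is the \emph{open stratum}. Orbits over $\Sigma$ have $|G|$ points, and orbits over an edge have $|G|/2$ points. The quotients are the following standard spherical orbifolds.

\begin{enumerate}[(1)]
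\item $G=C_m$. The only vertex is the axis $v_0$. If $m$ is odd, there is no edge and $\Sigma$ is an open M\"obius band. If $m$ is even, there is one edge $e$, which is a circle, and $\Sigma$ is a punctured disc.
\item $G=D_m$, $m$ odd. The $m$ mirrors pass through the principal axis $v_0$, and cut $\rp$ into $m$ lunes. The stabiliser of a lune is generated by the half-turn about its centre, and these centres form an orbit $v_1$. There is one edge $e$, an interval, and $\Sigma$ is a punctured disc.
\item $G=T$. The three mirrors meet in the three $2$-fold axes, which form $v_0$. They cut $\rp$ into four triangles, centred on the $3$-fold axes, which form $v_1$. Again $e$ is an interval and $\Sigma$ is a punctured disc.
\item $G=O$, $I$, or $D_m$ with $m$ even. Then $G\times\{\pm\mathrm{Id}\}$ is a reflection group, $\rp/G$ is a triangle, and $\Sigma$ is a disc. We name the vertices $v_0,v_1,v_2$ so that the orders of the axes are $(4,3,2)$, $(5,3,2)$ and $(m,2,2)$ respectively. The corresponding orbits have sizes $(3,4,6)$, $(6,10,15)$ and $(1,m/2,m/2)$. The edge $e_i$ is opposite $v_i$.
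\end{enumerate}

The \emph{symbol} of $X\in U^G$ records the number $\ep_i$ of its orbits over $v_i$, and the number $p$ (resp.\ $p_i$) over $e$ (resp.\ $e_i$). If $r$ is the number of orbits over $\Sigma$, counting points gives the last column of Table~\ref{tab:symbols}.

If $X'\in U^G$ is close to $X$, the bijection that matches nearby points is equivariant, so it preserves stabilisers and strata. Thus the symbol is locally constant. The configurations with a given symbol form a product of unordered configuration spaces of the strata, which is connected. So \emph{the components of $U^G$ correspond bijectively to the symbols of type $G$}.

The group $N(G)$ preserves every stratum unless $G=D_m$ with $m$ even. In that case, $N(G)/G$ acts on the triangle by exchanging $v_1$ and $v_2$ if $m\geq 4$, and by all permutations of the vertices if $m=2$. These are the relabellings.

\subsection{The subgroup lattice}

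\begin{proof}[Proof of Theorem~\ref{th:lattice}]
(a) To $X\in U^G$ we associate the conjugacy class of $\theta_\omega(G^*)$, where $\omega$ lies over $X$. By~\eqref{eq:equiv} and Proposition~\ref{prop:dict}(b), this class depends only on the $N(G)$-orbit of the component of $X$. A finite subgroup $H$ of even order contains $\ft$, and fixes some $[\omega]\in\Te$. So $\theta_\omega^{-1}(H)$ contains $-1$, and after rotating $\omega$ it is $G^*$ for one of the standard groups $G$. Hence every class arises. Note that the isomorphism type of $H$ determines $G$.

Suppose that $X,X'\in U^G$ give the same class. We may choose lifts such that $\theta_\omega(G^*)=\theta_{\omega'}(G^*)=H$. By Proposition~\ref{prop:dict}(a), $g\omega'\in\wt W$ for some $g\in\Sph$. Then $\theta_{g\omega'}$ sends both $G^*$ and $gG^*g^{-1}$ onto $H$. So $g\in N(G)^*$ and $gX'\in W$, and the symbols of $X$ and $X'$ agree up to relabelling.

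(b) The subgroups of $\theta_\omega(G^*)$ of even order are the groups $\theta_\omega(L^*)$ with $L\subset G$. So for each maximal subgroup $L$ of $G$, up to conjugacy in $G$, we must count the points of $X$ on the axes and mirrors of $L$. We describe a line or segment by listing the strata of $G$ through which it passes.

If $G=C_m$ and $L=C_j$ with $j$ even, the edge of $L$ covers that of $G$ with degree $m/j$. If $G=D_m$ with $m$ odd, then $L$ is $C_m$ or $D_{m/q}$. Here $p$ is the number of points of $X\setminus\{v_0\}$ on any one mirror, and this does not change on passing to $D_{m/q}$. If $m=q$, this subgroup is cyclic of order $2$, and its mirror carries $p+\ep_0$ points.

Let $G=D_m$ with $m$ even. Then $L$ is $C_m$, $D_{m/q}$, or one of two copies of $D_{m/2}$ that are exchanged by relabelling. The edge of $C_m$ reads $v_1e_0v_2e_0$. The triangle of $D_{m/q}$ is a fan of $q$ triangles of $G$ about $v_0$. Its sides through $v_0$ read $e_1$ and $e_2$, and its third side consists of $q$ copies of $e_0$ separated alternately by $v_2$ and $v_1$. Now let $L$ be the copy of $D_{m/2}$ that contains the half-turns about the axes over $v_1$. If $m/2$ is even, its triangle is the double of that of $G$ along $e_1$, with vertices $v_0,v_1,v_1$ and opposite sides $e_0v_2e_0$, $e_2$, $e_2$. If $m/2$ is odd, each of its mirrors reads $v_0e_1v_2e_1$.

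If $G=T$, then $L$ is $C_3$ or $D_2$. All vertices of the triangle of $D_2$ lie over $v_0$, and each side reads $e$.

If $G=O$, then $L$ is $T$, $D_3$ or $D_4$. The vertices $v_0,v_1,v_2$ are represented by $[1:0:0]$, $[1:1:1]$ and $[1:1:0]$. A segment between two coordinate axes reads $e_1v_2e_1$, which gives the entry for $T$. Starting from $[0:0:1]$, the line $x=y$ reads $v_0e_2v_1e_0v_2e_0v_1e_2$. It is a mirror of the copy of $D_3$ with principal axis $[1:1:1]$, and removing this point gives the entry for $D_3$. The triangle of $D_4$ has vertices $[0:0:1]$, $[1:0:0]$ and $[1:1:0]$, and the opposite sides read $e_1$, $e_2v_1e_0$ and $e_1v_2e_1$.

If $G=I$, then $L$ is $T$, $D_5$ or $D_3$. Each mirror contains two $2$-fold axes. Each of the two segments between them reads $e_1v_0e_2v_1e_0$ in one direction, and so carries $s$ points of $X$. The edge of $T$ is such a segment. The edge of $D_5$ (resp.\ $D_3$) is a whole mirror with one point over $v_0$ (resp.\ $v_1$) removed. This completes Table~\ref{tab:lattice}.
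\end{proof}

\subsection{The maximal finite subgroups}

We write $\bar p\in\{0,1\}$ for the residue of $p$ modulo $2$. Tables~\ref{tab:symbols} and~\ref{tab:lattice} give the following inclusions of index $2$. In each line, $r$ is the parameter of the left-hand symbol, and the right-hand symbol has no free orbit.
\begin{equation}\label{eq:ext}
\begin{aligned}
\sC_m(p;\ep_0)&\subset\sD_m(\floor{p/2},r,0;\ep_0,\bar p,0) &&\text{($m$ even),}\\
\sD_m(p;\ep_0,\ep_1)&\subset\sD_{2m}(r,\floor{p/2},0;\ep_0,\ep_1,\bar p) &&\text{($m$ odd),}\\
\sT(p;\ep_0,\ep_1)&\subset\sO(r,\floor{p/2},0;\ep_0,\ep_1,\bar p),\\
\sD_m(p_0,p_2,p_2;\ep_0,\ep_1,\ep_1)&\subset\sD_{2m}(\floor{p_0/2},r,p_2;\ep_0,\ep_1,\bar p_0) &&\text{($m$ even).}
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:max}]
The types $\sO$ and $\sI$ are maximal, since they do not occur on the right of Table~\ref{tab:lattice}. We have $\sC_1\subset\sC_2(n;0)$, and $\sC_m\subset\sD_m(r;\ep_0,0)$ for $m\geq 3$ odd. In view of~\eqref{eq:ext}, only $\sD_m$ with $m$ even remains. By Table~\ref{tab:lattice}, it is non-maximal if and only if it lies in a class of type $\sD_{2m}$, $\sD_{qm}$ with $q$ an odd prime, $\sT$ (if $m=2$) or $\sO$ (if $m=4$). We use primes for the parameters of the larger class.

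An inclusion in $\sD_{2m}$ or $\sT$ forces~(i). Conversely, (i) gives an inclusion by~\eqref{eq:ext}.

An inclusion in $\sD_{qm}$ preserves $p_1$, $p_2$ and the $\ep_i$. By Tables~\ref{tab:symbols} and~\ref{tab:lattice}, it exists if and only if there are integers $p_0',r'\geq 0$ such that:
\[
2p_0+\ep_1+\ep_2=q(2p_0'+\ep_1+\ep_2)\quad\text{and}\quad 2r+p_1+p_2=q(2r'+p_1+p_2).
\]
Division by $q$ preserves parity and positivity, and $\ep_1+\ep_2\leq 2$. So the first equation is soluble whenever $q$ divides its left-hand side. The second requires in addition that $2r+p_1+p_2\geq q(p_1+p_2)$. This is~(ii).

An inclusion in $\sO$ gives $\ep_1=\ep_0$, $p_2=2p_0+\ep_2$ and $p_1=p_0'+p_2'+\ep_1'$. Comparing the two expressions for $n$ gives $r=3r'+p_0'+p_2'$. So~(iii) holds with $\delta=\ep_1'$. Conversely, if~(iii) holds then $\sO(p_1-\delta,p_0,0;\ep_0,\delta,\ep_2)$ is a symbol, with $r'=(r-p_1+\delta)/3$, and it contains the given one.
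\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
By Theorem~\ref{th:max} and Table~\ref{tab:symbols}, every maximal finite subgroup is on the list, and $O^*$ and $I^*$ occur as stated. Let $d\geq 2$ and $n=dk+\ep$ with $\ep\in\{0,1\}$. Consider the symbol:
\[
\sD_{2d}(0,\floor{k/2},0;\ep,0,\bar k),
\]
for which $r=0$. Condition~(i) fails. Condition~(ii) forces $\floor{k/2}=0$, and then $q$ divides $1$. If $d=2$, condition~(iii) forces $\ep=\bar k=0$ and $k\leq 2$ for this labelling, and $\floor{k/2}=0$ for the other. Both are impossible since $n\geq 5$. So the symbol is maximal.

For $d=1$, take $\sD_2(0,1,\floor{n/2}-1;0,0,\bar n)$, for which $r=0$. As $n\geq 5$, the three pairs are distinct, and any two of the $p_i$ have positive sum. So~(i) and~(ii) fail for every relabelling.

Finally, if $d$ is a proper divisor of $n$ or $n-1$, then $\dic{8d}$ is a proper subgroup of $\dic{8n}$ or $\dic{8(n-1)}$. The other groups on the list are abstractly maximal.
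\end{proof}

\begin{rem}
For $n=5$, the maximal classes that are not abstractly maximal are $\sD_4(0,1,0;1,0,0)$ and $\sD_2(0,1,1;0,0,1)$, in agreement with~\cite[Section~7]{GG5}. For $n=6$ there are eight maximal classes: two of $\quat$, and one each of $\quat[16]$, $\dic{24}$, $\dic{40}$, $\dic{48}$, $O^*$ and $I^*$.
\end{rem}

\section{Explicit embeddings of the finite subgroups of $B_n(\rp)$}\label{sec:words}

In this section we compute $\theta_\omega$ by factorising a rotation into Euler angles. We identify the chart $z\neq 0$ of $\rp$ with $\mathbb C$ by $[x:y:z]\mapsto(x+iy)/z$, and take $X_0$ on the real axis. In the usual geometric model, $\sigma_k$ exchanges the $k$th and $(k+1)$st points anticlockwise. In $\rho_1$, the first point passes below the others, goes to infinity along the positive real axis, and returns along the negative real axis. Thus $a$ is the braid in which each point slides one place to the right along the projective line $y=0$, the last one passing through infinity.

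A configuration is \emph{sorted} if it lies in $\mathbb C$ and its points have distinct real parts. We number its points from left to right. The sorted configurations form a contractible open subset $\Omega$ of $U$ containing $X_0$. So a path with endpoints in $\Omega$ defines an element of $B$, and each $X\in\Omega$ has a preferred lift to $\wt U$.

Let $R_\psi$ and $L_\phi$ be the one-parameter subgroups of $\Sph$ that act on $\rp$ as follows: $R_\psi$ is multiplication by $e^{i\psi}$ on $\mathbb C$, and $L_\phi[\sin t:y:\cos t]=[\sin(t+\phi):y:\cos(t+\phi)]$. These are rotations about perpendicular axes, so every element of $\Sph$ is of the form $L_\chi R_\psi L_\phi$ with $0\leq\psi\leq\pi$. For $X$ sorted, set:
\[
\nu(X,\phi)=\sum_{\zeta\in X}\left\lfloor\frac12+\frac{\phi+\arctan(\operatorname{Re}\zeta)}{\pi}\right\rfloor.
\]

\begin{prop}\label{prop:euler}
Let $X$ be sorted, with preferred lift $\omega$. Let $g=L_\chi R_\psi L_\phi$ preserve $X$, where $0\leq\psi\leq\pi$. If necessary, perturb $\phi$, and then $\psi$ within $[0,\pi]$, by sufficiently small amounts so that $X'=L_\phi X$ and $X''=R_\psi X'$ are sorted. Define $w$ by the condition that $R_\psi$ sends the $k$th point of $X'$ to the $w(k)$th point of $X''$. Then:
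\[
\theta_\omega(g^{-1})=a^{\nu(X,\phi)}\,\sigma_w\,a^{\nu(X'',\chi)}.
\]
\end{prop}

\begin{proof}
Since $g\omega=\theta_\omega(g^{-1})\omega$, the braid $\theta_\omega(g^{-1})$ is obtained by applying to $X$ any path in $\Sph$ from $1$ to $g$. As $\Omega$ is open, a small change in the endpoint of this path does not change the braid. The perturbation is possible because only discrete sets of values of $\phi$ and $\psi$ are excluded. We perform the three rotations in turn.

The points $[\sin t:y:\cos t]$ of $X$ have distinct values of $t$ modulo $\pi$, and the first rotation adds the same amount to each of them. We may therefore shrink the coordinate $y$ to $0$ along the whole path, without collisions and keeping the endpoints in $\Omega$. This gives a motion of $n$ points on the circle $y=0$. The unordered configuration space of a circle has infinite cyclic fundamental group, generated by the shift. So the braid is a power of $a$, whose exponent is the net number $\nu(X,\phi)$ of passages through infinity. The same argument applies to the third rotation.

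During the second rotation, the difference of any two points turns anticlockwise through an angle of at most $\pi$, and is not vertical at either end. So the two strings cross at most once, and positively. The resulting braid is $\sigma_w$.
\end{proof}

The last step is the familiar description of a rotating planar configuration by a sequence of permutations, due to Goodman and Pollack~\cite{GP}.

\begin{proof}[Proof of Theorem~\ref{th:words}]
Given a symbol, choose the prescribed number of points in each stratum of $\rp/G$, and let $X$ be their preimage. After applying a generic rotation to $X$ and conjugating $G$ accordingly, we may suppose that $X$ is sorted. Then $\theta_\omega(G^*)$ represents the class, and Proposition~\ref{prop:euler} gives all of its elements. Subgroups of odd order are contained in groups of this form.

Now let $n=6$, let $\gamma=\arctan 2$, and set $J_\alpha=\{0\}\cup\{2e^{i(\alpha+2\pi k/5)}\mid 0\leq k\leq 4\}$. This is the set of $5$-fold axes of an icosahedron, since two such axes meet at the angle $\gamma$. The rotation $L_{-\gamma}$ sends $2$ to $0$ and $0$ to $-2$, so $L_{-\gamma}J_0=J_{\pi/5}$. Thus $g_1=R_{2\pi/5}$ and $g_2=L_\gamma R_{\pi/5}$ preserve $J_0$. The only maximal subgroup of $I$ that contains a rotation of order $5$ is the stabiliser of its axis, and $g_2$ moves the axis of $g_1$. So $\ang{g_1,g_2}$ surjects onto $I$. It then has even order, so it contains $-1$ and equals $I^*$.

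We move the base point of the two corresponding loops from $J_0$ to the sorted configuration $J_\alpha$, where $\alpha>0$ is small. As $t$ increases from $\alpha$ to $\alpha+2\pi/5$, the crossings in $J_t$ occur at $t=\pi/10$, $\pi/5$, $3\pi/10$ and $2\pi/5$. They are $\sigma_3$, $\sigma_2\sigma_5$, $\sigma_3$ and $\sigma_1\sigma_4$ respectively, which gives the first word.

The loop of $g_2$ has three parts. The rotation from $J_\alpha$ to $J_{\alpha+\pi/5}$ gives $\sigma_3\sigma_2\sigma_5$. Next comes a short path from $J_{\alpha+\pi/5}$ to $L_{-\gamma}J_\alpha$. Both configurations have nearly vertical pairs in positions $(2,3)$ and $(5,6)$. In $J_{\alpha+\pi/5}$, as in $J_\alpha$, the upper point of each nearly vertical pair is on the left. In $L_{-\gamma}J_\alpha$ this remains true for $(2,3)$, but the pair $(5,6)$ has passed through infinity, which exchanges upper and lower. So the short path gives $\sigma_5^{-1}$. Finally, the rotation $L_\gamma$ gives $a^2$. The product is $\sigma_3\sigma_2a^2$.
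\end{proof}

\section{Centralisers and normalisers of the finite subgroups of $B_n(\rp)$}\label{sec:central}

We keep the notation of Proposition~\ref{prop:dict}, and let $\mu\colon\pi_1(W,X)\to Z_B(H)$ be the monodromy of the covering $\wt W\to W$ at $\omega$. The argument below is modelled on the description of the centraliser of a periodic Artin braid by symmetric configurations~\cite{BDM,GW}.

\begin{proof}[Proof of Theorem~\ref{th:central}]
The unordered configuration spaces of an interval are contractible. So by Section~\ref{sec:strata}, $\pi_1(W)$ is $B_r$, $A_r$, $A_r\times\ang{\eta}$ and $M_r$ in cases~(a)--(d) respectively, where $\eta$ shifts the $p$ points on the circle $e$.

Suppose that $G$ is not cyclic. By Proposition~\ref{prop:dict}(a), $\wt W$ has two contractible components, which are exchanged by $\ft$. By Proposition~\ref{prop:dict}(b), $\mu$ is an isomorphism onto the stabiliser of one of them. Hence $Z_B(H)\cong\Z_2\times\pi_1(W)$.

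If $G=C_m$, then $\wt W$ is connected and deformation retracts onto the circle $Z\omega$. So $\mu$ is surjective, and its kernel is generated by the image of this circle. One turn of $\SO(2)/C_m$ gives the loop $\tau\eta^p$ if $m$ is even, and $\tau$ if $m$ is odd. Since $Z\to\SO(2)/C_m$ has degree $2m$, we obtain~(c) and~(d).

By Proposition~\ref{prop:dict}(c), $N_B(H)/HZ_B(H)$ is the stabiliser of $W$ in $N(G)^*/G^*Z$. The last assertion now follows from the action of $N(G)$ on the strata.
\end{proof}

\begin{rem}
The two centralisers in $B_4(\rp)$ left open in~\cite[Section~6.2]{GG5} are those of $\sigma_1\sigma_2\sigma_3$ and its square. This braid is conjugate to a quarter-turn of a square in $\mathbb C$, so the symbols are $\sC_4(0;0)$ and $\sC_2(0;0)$. The first centraliser is therefore $\ang{\sigma_1\sigma_2\sigma_3}\cong\Z_8$, and the second is:
\[
A_2/\ang{\tau^4}=\ang{\xi_1,\xi_2\mid(\xi_1\xi_2)^2=(\xi_2\xi_1)^2,\ (\xi_1\xi_2)^8=1}.
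\]
\end{rem}

In cases~(a)--(c), identify $\Sigma$ with $\mathbb C$ or $\mathbb C\setminus\{0\}$ so that the $r$ base points lie on the positive real axis. Let $\xi_1,\ldots,\xi_\ell$ be the standard generators of its braid group. For $B_r$, we have $\ell=\max(r-1,0)$, and they are the half-twists of consecutive points. For $A_r$, we have $\ell=r$, the element $\xi_1$ takes the first point round $0$, the others are half-twists, and $\tau=(\xi_1\cdots\xi_r)^r$. Both groups are torsion free, and $\xi_1$ and $\xi_2$ do not commute.

\begin{lem}\label{lem:finite}
The group $Z_B(H)$ is finite if $r\leq 1$ in cases~(a) and~(d) of Theorem~\ref{th:central}, if $r=0$ in case~(b), and if $r=0$ or $(r,p)=(1,0)$ in case~(c). In all other instances of~(a)--(c), $\mu(\xi_1)$ has infinite order.
\end{lem}

\begin{proof}
The first assertion follows from Theorem~\ref{th:central}, since $A_1$ and $M_1$ are infinite cyclic and $\tau$ is non-trivial in each. The second is clear in cases~(a) and~(b). In case~(c), suppose that $\xi_1^j=(\tau\eta^p)^{2mk}$. If $p>0$ then $k=0$. If $r\geq 2$, the homomorphism $A_r\to\Z$ that sends $\xi_1$ to $0$ and the other generators to $1$ sends $\tau$ to $r(r-1)$, so again $k=0$. Hence $j=0$.
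\end{proof}

\begin{lem}\label{lem:reflect}
Suppose that the symbol of $H$ is on the left of a line of~\eqref{eq:ext}, and let $G\subset L$ be the corresponding inclusion of rotation groups.
\begin{enumerate}[(a)]
\item The outer automorphism of $H\cong G^*$ defined by $L^*\setminus G^*$ is induced by an element of $N_B(H)$ of infinite order if and only if $\ell\geq 2$.
\item If $Z_B(H)$ is infinite, then $L^*\ast_{G^*}L^*$ embeds in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $X\in W$ to be $L$-invariant, with the symbol on the right of~\eqref{eq:ext}. Let $g\in L^*\setminus G^*$, $\kappa=\theta_\omega(g)$ and $K=\theta_\omega(L^*)$. The quotient $\rp/G$ consists of two copies of the triangle $\rp/L$ that are exchanged by $g$, and the $r$ free $G$-orbits lie on one common edge. So we may choose the above identification of $\Sigma$ in such a way that $g$ acts by complex conjugation. In case~(c) of Theorem~\ref{th:central}, $g$ also reflects the circle $e$. Hence $g_*$ inverts every $\xi_i$, as well as $\eta$. Since $g\omega=\kappa^{-1}\omega$, lifting a loop $c$ shows that $\mu(g_*c)=\kappa\mu(c)\kappa^{-1}$.

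(a) The elements that induce the given outer automorphism are the products $\zeta\kappa'$, where $\zeta\in Z_B(H)$ and $\kappa'\in K\setminus H$. If $\ell\leq 1$, then $Z_B(H)$ is Abelian and $\kappa'$ acts on it by inversion. So $(\zeta\kappa')^2=\kappa'^2$ has finite order. If $\ell\geq 2$, then:
\[
(\mu(\xi_1\xi_2)\kappa)^2=\mu(\xi_1\xi_2\xi_1^{-1}\xi_2^{-1})\,\kappa^2,
\]
and the two factors commute because $\kappa^2\in H$. The kernel of $\mu$ is trivial or is generated by $(\tau\eta^p)^{2m}$, which has non-zero exponent sum in the $\xi_i$. So it meets the commutator subgroup trivially, and the first factor has infinite order.

(b) By Lemma~\ref{lem:finite}, $\xi=\mu(\xi_1)$ has infinite order. Conjugation by $\xi$ is the identity on $H$, and $(\xi\kappa\xi^{-1})\kappa^{-1}=\xi^2$. So $\ang{K,\xi K\xi^{-1}}$ is an infinite quotient of the double $K\ast_HK$ into which $H$ injects. The quotient map is an isomorphism, because the infinite dihedral group $(K\ast_HK)/H$ has no proper infinite quotient.
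\end{proof}

\section{The virtually cyclic subgroups of $B_n(\rp)$}\label{sec:vc}

An infinite virtually cyclic group is either a semi-direct product $H\rtimes\Z$ or an amalgam $K_1\ast_HK_2$, where $H$ is finite and has index $2$ in each $K_i$~\cite[Theorem~5.12]{SW}. Conversely, suppose that $K_1,K_2\subset B$ contain a finite group $H$ with index $2$ and generate an infinite group. As in the previous proof, this group is $K_1\ast_HK_2$, and $\kappa_1\kappa_2$ has infinite order for $\kappa_i\in K_i\setminus H$. We first use the lattice to construct the amalgams that Lemma~\ref{lem:reflect} does not provide.

\begin{lem}\label{lem:mixed}
Let $m\geq 2$. If $k_m\geq 2$, then $B$ contains $\Z_{4m}\ast_{\Z_{2m}}\dic{4m}$. It thus also contains $\Z_{4m}\ast_{\Z_{2m}}\Z_{4m}$, $\dic{4m}\ast_{\Z_{2m}}\dic{4m}$, $\Z_{2m}\rtimes\Z$ and $\Z_{2m}\times\Z$.
\end{lem}

\begin{proof}
Write $n=mk+\ep$, where $k\geq 2$ and $\ep\in\{0,1\}$. Take $C_{2m}$ and $D_m$ to contain the same group $C_m$. Choose $X_1\in U^{C_{2m}}$ and $X_2\in U^{D_m}$ with symbols:
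\[
\begin{cases}
\sC_{2m}(k;\ep)\text{ and }\sD_m(k;\ep,0)&\text{if $m$ is odd,}\\
\sC_{2m}(k-2;\ep)\text{ and }\sD_m(k-2,2,0;\ep,0,0)&\text{if $m$ is even.}
\end{cases}
\]
By Table~\ref{tab:lattice}, they lie in the same component of $U^{C_m}$. By Proposition~\ref{prop:dict}(b), they have lifts $\omega_1$ and $\omega_2$ for which $\theta_{\omega_1}$ and $\theta_{\omega_2}$ agree on $C_m^*$. Let $H=\theta_{\omega_1}(C_m^*)$, $K_1=\theta_{\omega_1}(C_{2m}^*)$ and $K_2=\theta_{\omega_2}(D_m^*)$.

Suppose that $\ang{K_1,K_2}$ is finite, so that it fixes a point of $\Te$. By Proposition~\ref{prop:dict} applied to $D_m$, this point has a representative $\omega'$ for which $\theta_{\omega'}$ agrees with $\theta_{\omega_2}$ on $D_m^*$. The underlying configuration $X'$ has the same $D_m$-symbol as $X_2$. The group $\theta_{\omega'}^{-1}(K_1)$ is cyclic of order $4m$ and contains $C_m^*$, so it is $C_{2m}^*$. Thus $X'$ is $C_{2m}$-invariant, and by Theorem~\ref{th:lattice}(a) it has the same $C_{2m}$-symbol as $X_1$.

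If $m$ is even, a generator of $C_{2m}$ exchanges the edges $e_1$ and $e_2$ of $D_m$, which carry two and zero orbits of $X'$ respectively. If $m$ is odd, $X'\setminus\{v_0\}$ lies on the polar line of $v_0$, so has at most one point on each mirror of $D_m$, whereas $k\geq 2$. Both cases are contradictory, so $\ang{K_1,K_2}$ is the required amalgam. The other four groups are its subgroups $\ang{K_1,\kappa_2K_1\kappa_2^{-1}}$, $\ang{K_2,\kappa_1K_2\kappa_1^{-1}}$, $\ang{H,\kappa_1\kappa_2}$ and $\ang{H,(\kappa_1\kappa_2)^2}$.
\end{proof}

\begin{lem}\label{lem:lambda}
If there is a symbol $\sD_2(p,p,p;\ep,\ep,\ep)$ with $r\geq 2$, then $B$ contains $\Lambda$ and $\quat\rtimes_3\Z$.
\end{lem}

\begin{proof}
Let $W$ be the corresponding component of $U^{D_2}$. It is invariant under $O$. The symbol is contained in each of:
\[
\sD_4(\floor{p/2},r,p;\ep,\ep,\bar p)\quad\text{and}\quad\sD_4(\floor{p/2},r-2,p;\ep,\ep,\bar p),
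\]
which have zero and one free orbits respectively. Since $O$ permutes its three subgroups $D_4$ transitively, we may realise these symbols by configurations $X_1,X_2\in W$ that are invariant under two different such subgroups. Lifting them to $\wt W$, we obtain subgroups $K_1,K_2\cong\quat[16]$ of $B$ that contain the same $H\cong\quat$. They are not conjugate, by Theorem~\ref{th:lattice}(a).

If $\ang{K_1,K_2}$ were finite, it would embed in the normaliser $O^*$ of $\quat$ in $\Sph$. Then $K_1$ and $K_2$ would be Sylow subgroups of it, and hence conjugate. So it is infinite, and is isomorphic to $\Lambda$. The element $\kappa_1\kappa_2$ induces an outer automorphism of $H$ of order $3$, so $\ang{H,\kappa_1\kappa_2}\cong\quat\rtimes_3\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vc}]
Let $V\subset B$ be of the form $H\rtimes\Z$ or $K_1\ast_HK_2$. Then $Z_B(H)$ is infinite. If $|H|$ is odd, $V$ cannot be an amalgam, since both $K_i$ would equal $H\times\ang{\ft}$. Passing between $V$ and $V\times\ang{\ft}$ reduces this case to that of $H\times\ang{\ft}$. If $|H|=2$, then $V$ is in the first row of Table~\ref{tab:vc}. The groups of that row already occur in the pure braid group~\cite{GG2}. So we may assume that $H=\theta(G^*)$ with $G$ non-trivial, as in Proposition~\ref{prop:dict}.

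The group $H\rtimes\Z$ is determined by the outer class of the action, and the possible classes are given by Proposition~\ref{prop:dict}(c). If $V=K_1\ast_HK_2$, then by Propositions~\ref{prop:nielsen} and~\ref{prop:dict}(a), $K_i$ fixes $[\omega_i]$ for some $\omega_i\in\wt W$. Setting $F_i=\theta_{\omega_i}^{-1}(K_i)$, we obtain $V\cong F_1\ast_{G^*}F_2$, amalgamated by the inclusions in $\Sph$. Each $F_i$ contains $G^*$ with index $2$ and preserves $W$. We now treat each $G$, using Lemmas~\ref{lem:finite} and~\ref{lem:reflect} throughout.

\begin{enumerate}[(1)]
\item $G=C_m$. The action of $\Z$ is trivial or by inversion. Each $F_i$ is $C_{2m}^*$ or a conjugate of $D_m^*$ by an element of $Z$. So $V$ is one of the five groups of Lemma~\ref{lem:mixed}.

If $m$ is odd, then $r=k_m$. So $k_m\geq 2$ is necessary for all five groups, and it is sufficient by Lemma~\ref{lem:mixed}.

Let $m=2d$, so that $n=d(2r+p)+\ep_0$. A symbol with infinite centraliser exists if and only if $k_d\geq 3$. This is thus the condition for $\Z_{4d}\times\Z$ and $\dic{8d}\ast_{\Z_{4d}}\dic{8d}$. The group $\Z_{4d}\rtimes\Z$ occurs if and only if some symbol has $r\geq 2$, that is, $k_d\geq 4$. Finally, suppose that some $K_i$ is cyclic. Its symbol $\sC_{2m}(p';\ep_0)$ gives $k_m=2r'+p'\geq 1$. If $k_m=1$ then $r'=0$, hence $r=0$, and $Z_B(H)$ is finite. So $k_m\geq 2$ is necessary for the two remaining amalgams, and it is sufficient by Lemma~\ref{lem:mixed}.

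\item $G=D_m$ with $m$ odd, or $G=T$. Here $G$ has index $2$ in $N(G)$, so $F_1=F_2=N(G)^*$. The direct product and the double occur if and only if some symbol has $r\geq 1$. The non-trivial semi-direct product occurs if and only if some symbol has $r\geq 2$. For $D_m$ we have $n=m(2r+p+\ep_1)+\ep_0$, which gives $k_m\geq 2$ and $k_m\geq 4$ respectively. For $T$, the possible values of $n-12r$ are the non-negative integers congruent to $0$ or $1$ modulo $3$, other than $1$. This gives the two rows for $T^*$.

\item $G=D_{2d}$. Here $n=d(4r+2|p|+\ep_1+\ep_2)+\ep_0$. The direct product occurs if and only if some symbol has $r\geq 2$, that is, $k_d\geq 8$.

A double ($F_1=F_2$), or an action whose outer class has order $2$, requires $(p_1,\ep_1)=(p_2,\ep_2)$ after relabelling. Then $n=2d(2r+p_0+2p_1+\ep_1)+\ep_0$. The double occurs if and only if such a symbol has $r\geq 2$, that is, $k_{2d}\geq 4$. The semi-direct product occurs if and only if such a symbol has $r\geq 3$, that is, $k_{2d}\geq 6$.

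The only other possibilities arise for $d=1$: either $F_1\neq F_2$ and $V\cong\Lambda$, or $V\cong\quat\rtimes_3\Z$. In both cases the three pairs are equal and $r\geq 2$, and by Lemma~\ref{lem:lambda} this suffices. The condition is that $n=4r+3(2p+\ep)$ with $r\geq 2$, which means $n\geq 8$ and $n\neq 9,10,13$.

\item $G=O$ or $I$. Since $N(G)=G$, only $G^*\times\Z$ is possible, and it occurs if and only if some symbol has $r\geq 2$. For $O$, the possible values of $n-24r$ are the same as those of $n-12r$ for $T$. For $I$, the possible values of $n-60r$ are the non-negative integers congruent to $0$, $1$, $6$ or $10$ modulo $15$, other than $1$. This gives the last two rows.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
For $n=3$ we have $k_1=3$, $k_2=k_3=1$, and $k_d=0$ for $d\geq 4$. Table~\ref{tab:vc} then reduces to $\Z$, $\Z_2\times\Z$, $\Z_4\times\Z$, $\Z_4\ast_{\Z_2}\Z_4$ and $\quat\ast_{\Z_4}\quat$, which is the list of~\cite[Proposition~11]{GJ}.
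\end{rem}

\end{document}
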